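\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathfrak I}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Hol}{\mathsf{Hol}}

\title{A short proof that Finsler holonomy can be non-Riemannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Z. Muzsnay and P. T. Nagy: a positive definite Finsler manifold of non-zero constant curvature and dimension $n>2$ is Riemannian if its holonomy group is a compact Lie group. The proof consists of two evaluations of the Killing equation for the curvature vector fields. The same linear algebra yields their estimate for the dimension of the curvature algebra in arbitrary signature. In an appendix we show that, in the positive definite case, this algebra is in fact infinite dimensional at every non-Riemannian point.
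\end{abstract}

\section{Introduction}

Parallel translation in a Finsler manifold preserves the length of vectors but need not be linear, so the holonomy group is a group of diffeomorphisms of an indicatrix. For Berwald manifolds it is still a Riemannian holonomy group (Z. I. Szab\'o, \cite{Sza}), and for Landsberg manifolds it preserves the induced Riemannian metric of the indicatrix (L. Kozma, \cite{Koz}). S. S. Chern and Z. Shen asked in \cite{ChSh}, p.~85, whether Finsler manifolds can have holonomy groups that Riemannian manifolds cannot. Muzsnay and Nagy \cite{MN1} proved that this happens for all positive definite non-Riemannian metrics of non-zero constant curvature in dimension $n>2$. Their proof has three parts: a theory of Lie algebras tangent to groups of diffeomorphisms, a coordinate computation showing that the curvature vector fields generate a Lie algebra of dimension greater than $n(n-1)/2$, and the classical bound for the dimension of an isometry group. Infinite dimensional holonomy was later established for non-Riemannian projectively flat metrics of non-zero constant curvature \cite{MN2} and for generic metrics \cite{HMM}. We know of no other proof of the theorem of \cite{MN1} in its full generality.

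The purpose of this note is to prove that theorem without any of these three parts. As in \cite{MN1}, a compact holonomy group provides an invariant Riemannian metric $h$ on the indicatrix. We write down the Killing equation for $h$ at one point. For the curvature vector fields that vanish there, it says that $h$ is proportional to the fundamental tensor. For the others, it then says that the Cartan tensor is zero. The proof is completed in Section \ref{sec:const}. Its first step is the familiar uniqueness of a metric invariant under all rotations. The second uses the symmetry of the Cartan tensor as in M. S. Knebelman's theorem on conformal Finsler metrics \cite{Kne}. The closest earlier result in spirit is S. Numata's theorem \cite{Num} on Landsberg manifolds, where $h$ is the fundamental tensor from the outset.

The last two sections are not needed for the main theorem. In Section \ref{sec:dim} we recover the dimension estimate of \cite{MN1}, in any signature, by differentiating one Lie bracket. In the Appendix we strengthen it for positive definite metrics: the curvature algebra at a non-Riemannian point is infinite dimensional. For these metrics and $n>2$, the conclusion of \cite{MN2} quoted above therefore holds without projective flatness.

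\section{Preliminaries}

\subsubsection*{Finsler metric and indicatrix}

We use the terminology of \cite{MN1}. Throughout, $M$ is a connected manifold of dimension $n>2$. A \emph{Finsler metric} is a continuous function $\F\colon TM\to\R$, smooth off the zero section and positively homogeneous of degree two, with non-degenerate fibrewise Hessian. Fix $x\in M$, put $V=T_xM$, and let $D$ be the ordinary derivative in $V$. On $V\setminus\{0\}$ we have the totally symmetric tensor fields
\[
 g=\tfrac12D^2\F,\qquad C=Dg=\tfrac12D^3\F ,
\]
the fundamental tensor and twice the Cartan tensor. The metric is \emph{positive definite} if $g$ is so for all $x$. By homogeneity,
\begin{equation}\label{euler}
 g_y(y,y)=\F(y),\qquad g_y(y,v)=\tfrac12D\F_y(v),\qquad C_y(y,\cdot,\cdot)=0 .
\end{equation}
The point $x$ is \emph{(semi-)Riemannian} if $g_y$ is independent of $y$. A positive definite Finsler manifold is \emph{Riemannian} if all its points are.

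The \emph{indicatrix} is $\I=\{y\in V:\F(y)=\pm1\}$. By (\ref{euler}), its tangent space $T_y\I$ is the $g_y$-orthogonal complement of $y$. So $V=\R y\oplus T_y\I$, and $g_y$ is non-degenerate on $T_y\I$. The cone $\{\F\ne0\}$ over $\I$ is dense in $V$, because $g$ is non-degenerate. Hence
\begin{equation}\label{crit}
 \text{if $C_y$ vanishes on $T_y\I$ for all $y\in\I$, then $x$ is (semi-)Riemannian.}
\end{equation}
Indeed, (\ref{euler}) gives $C_y=0$ for $y\in\I$. By homogeneity and continuity, $Dg=0$ on the connected set $V\setminus\{0\}$.

\subsubsection*{Holonomy and curvature}

If $\ddot x^i+2G^i(x,\dot x)=0$ are the geodesic equations, the horizontal lift of $\partial/\partial x^j$ is $\partial/\partial x^j-(\partial G^i/\partial y^j)\,\partial/\partial y^i$. Horizontal curves define \emph{parallel translation}, which preserves $\F$. Whenever we speak of holonomy, parallel translations are understood to be defined on the whole indicatrix. This is automatic for positive definite metrics, whose indicatrices are compact.

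The translations along loops at $x$ form the \emph{holonomy group} $\Hol(x)\subset\mathsf{Diff}(\I)$. We give it the $C^\infty$ topology and write $\Hol_0(x)$ for the path component of the identity. The groups at different points are conjugate by parallel translation.

For $u,v\in V$, take local extensions with constant coefficients in a chart, and let $u^h,v^h$ be their horizontal lifts. The bracket $[v^h,u^h]$ is vertical and annihilates $\F$. Its restriction $r_x(u,v)$ to $\I$ is called a \emph{curvature vector field}. These fields generate a Lie algebra $\mathfrak R_x$, the \emph{curvature algebra}. The manifold has \emph{constant curvature} $c$ if, at every $x$, the field $r_x(u,v)$ is the restriction of $c\,\xi_{u,v}$, where
\begin{equation}\label{xi}
 \xi_{u,v}(y)=g_y(y,v)\,u-g_y(y,u)\,v,\qquad y\in V\setminus\{0\}.
\end{equation}

\section{Curvature vector fields}

We need only the classical description of curvature by small parallelograms (cf.\ \cite{MN1}, Section 4). Let $\theta_{s,t}\in\Hol_0(x)$ be the translation around the coordinate parallelogram with sides $su$ and $tv$. It is the restriction to $\I$ of the commutator of the flows of $u^h$ and $v^h$. Thus it is smooth in $(s,t)$ and is the identity when $st=0$. The commutator formula for flows gives, with a sign depending on the orientation of the loop,
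\begin{equation}\label{loop}
 r_x(u,v)=\pm\frac{\partial X_s}{\partial s}\Big|_{s=0},
 \qquad\text{where}\quad X_s=\frac{\partial\theta_{s,t}}{\partial t}\Big|_{t=0}.
\end{equation}

\begin{lemma}\label{killing}
If $\Hol_0(x)$ preserves a Riemannian metric $h$ on $\I$, then the curvature vector fields at $x$ are Killing fields of $h$.
\end{lemma}

\begin{proof}
Differentiating $\theta_{s,t}^*h=h$ at $t=0$ gives $\Lie_{X_s}h=0$. Now differentiate at $s=0$.
\end{proof}

\section{Constant curvature}\label{sec:const}

We record three properties of the fields (\ref{xi}). First, by (\ref{euler}),
\begin{equation}\label{Dxi}
 (D\xi_{u,v})_y\,w=g_y(v,w)\,u-g_y(u,w)\,v .
\end{equation}
Second, this operator is skew-symmetric with respect to $g_y$. So in the Lie derivative $\Lie_\xi g=D_\xi g+g(D\xi\,\cdot,\cdot)+g(\cdot,D\xi\,\cdot)$ the last two terms cancel:
\begin{equation}\label{Lg}
 \Lie_\xi g=C(\xi,\cdot,\cdot)\qquad\text{for }\xi=\xi_{u,v}.
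\end{equation}
Since $\xi$ is tangent to $\I$, this also holds for the restrictions of $g$ and $C$ to $\I$. Third, if $z\in\I$ and $u,v\in T_z\I$, then
\begin{equation}\label{values}
 \xi_{u,v}(z)=0,\qquad \xi_{u,z}(z)=\F(z)\,u=\pm u .
\end{equation}

\begin{lemma}\label{linear}
Let $g$ be a non-degenerate symmetric bilinear form on a vector space $T$ of finite dimension at least $2$.
\begin{enumerate}
\item[\rm(i)] A bilinear form $b$ with $g(v,w)\,b(u,w)=g(u,w)\,b(v,w)$ for all $u,v,w\in T$ is a multiple of $g$.
\item[\rm(ii)] A symmetric trilinear form $C$ such that every $C(u,\cdot,\cdot)$ is a multiple of $g$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $b(u,w)=g(u,Bw)$. The hypothesis says that $w\wedge Bw=0$ for all $w$. Every non-zero vector is thus an eigenvector of $B$, so $B$ is scalar.

(ii) Write $C(u,\cdot,\cdot)=\alpha(u)g$. Symmetry in the first two arguments gives $\alpha(u)v=\alpha(v)u$. Given $u\neq0$, choose $v$ independent of $u$ to get $\alpha(u)=0$.
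\end{proof}

\begin{proposition}\label{key}
If all the fields $\xi_{u,v}$ restrict to Killing fields of a Riemannian metric $h$ on $\I$, then $x$ is (semi-)Riemannian.
\end{proposition}

\begin{proof}
Let $z\in\I$ and $u,v,w\in T_z\I$. The field $\xi_{u,v}$ vanishes at $z$, so by (\ref{Dxi}) its Killing equation at $z$ reads
\[
 0=h\big(D\xi_{u,v}\,w,\,w\big)=g(v,w)\,h(u,w)-g(u,w)\,h(v,w).
\]
By Lemma \ref{linear}(i), $h$ and $g$ are proportional at each point of $\I$. Thus $g=fh$ on $\I$ for a smooth nowhere vanishing function $f$.

Now take $\xi=\xi_{u,z}$. By (\ref{Lg}) and $\Lie_\xi h=0$, we have on $\I$
\[
 C(\xi,\cdot,\cdot)=\Lie_\xi(fh)=(\xi f)\,h=\frac{\xi f}{f}\,g .
\]
Since $\xi(z)=\pm u$ is an arbitrary vector of $T_z\I$, Lemma \ref{linear}(ii) shows that $C_z$ vanishes on $T_z\I$. The assertion follows from (\ref{crit}).
\end{proof}

\begin{theorem}[Muzsnay--Nagy]\label{main}
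For a positive definite Finsler manifold of dimension $n>2$ and constant curvature $c\ne0$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] the holonomy group is a compact Lie group;
\item[\rm(b)] $\Hol_0(x)$ lies in a compact subgroup of $\mathsf{Diff}(\I)$;
\item[\rm(c)] the manifold is Riemannian.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). If (b) holds at one point, it holds at every point $x$. Averaging $g|_\I$ over the compact group with its Haar measure gives a Riemannian metric invariant under $\Hol_0(x)$. Since $c\neq0$, Lemma \ref{killing} and Proposition \ref{key} show that $x$ is Riemannian. This proves (c).

If (c) holds, the holonomy group is a Lie subgroup of $O(n)$ whose Lie algebra contains the curvature operators (\cite{KN}, Chapter II). By (\ref{xi}) these span $\mathfrak o(n)$, so the group is $SO(n)$ or $O(n)$.
\end{proof}

The answer to the question of Chern and Shen follows.

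\begin{theorem}[Muzsnay--Nagy]
Let $(M,\F)$ be positive definite and non-Riemannian, of dimension $n>2$ and constant curvature $c\neq0$. Then $\Hol(x)$ is not isomorphic, as a topological group, to the holonomy group of a Riemannian manifold of any dimension.
\end{theorem}

\begin{proof}
In a Riemannian holonomy group the path component of the identity is the restricted holonomy group, which is compact by the theorem of Borel and Lichnerowicz (\cite{KN}, Chapter IV, Section 5). By Theorem \ref{main}, $\Hol_0(x)$ is not compact.
\end{proof}

\section{Dimension of the curvature algebra}\label{sec:dim}

In this section the signature is arbitrary.

\begin{theorem}[Muzsnay--Nagy]\label{dim}
Suppose that $(M,\F)$ has dimension $n>2$ and constant curvature $c\neq0$. At every point $x$ that is not (semi-)Riemannian, $\dim\mathfrak R_x>n(n-1)/2$.
\end{theorem}

\begin{proof}
The fields $\xi_{u,v}$ and their iterated brackets are homogeneous of degree one, so they are determined by their restrictions to $\I$. We may therefore work on $V\setminus\{0\}$. Let $W$ be the span of the $\xi_{u,v}$. By (\ref{Dxi}) and the non-degeneracy of $g$, the map $u\wedge v\mapsto\xi_{u,v}$ is injective on $\Lambda^2V$, so $\dim W=n(n-1)/2$. If the estimate fails, then $W$ is closed under brackets.

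Assume this, and let $z\in\I$ and $a,u,v,w\in T_z\I$. Put $\eta=\xi_{u,v}$ and $\zeta=\F(z)\xi_{a,z}$, so that $\eta(z)=0$ and $\zeta(z)=a$ by (\ref{values}). Differentiating $[\zeta,\eta]=D\eta\,\zeta-D\zeta\,\eta$ at $z$ and using (\ref{Dxi}), we find
\[
 D[\zeta,\eta]\,w=C(a,v,w)\,u-C(a,u,w)\,v+(D\eta\,D\zeta-D\zeta\,D\eta)\,w .
\]
All fields in $W$ have $g_z$-skew derivative at $z$, and a commutator of skew operators is skew. Taking the $g_z$-product with $w$ therefore leaves
\[
 0=C(a,v,w)\,g(u,w)-C(a,u,w)\,g(v,w).
\]
By Lemma \ref{linear}(i), each $C(a,\cdot,\cdot)$ is a multiple of $g$ on $T_z\I$. By Lemma \ref{linear}(ii) and (\ref{crit}), $x$ is (semi-)Riemannian, a contradiction.
\end{proof}

By a \emph{Lie transformation group} we mean a finite dimensional, second countable Lie group acting smoothly and effectively.

\begin{corollary}\label{lie}
In the situation of Theorem \ref{dim}, if $\Hol(x)$ is a Lie transformation group of $\I$, then $\dim\Hol(x)\ge\dim\mathfrak R_x>n(n-1)/2$.
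\end{corollary}

\begin{proof}
Let $\mathfrak h$ be the Lie algebra of fundamental vector fields of the action. Choose $y_1,\dots,y_k\in\I$ so that the elements of $\mathfrak h$ are determined by their values at these points. For $y\in\I$, the curve $t\mapsto(\theta_{s,t}y_1,\dots,\theta_{s,t}y_k,\theta_{s,t}y)$ lies in an orbit of the diagonal action. A smooth curve contained in an orbit is tangent to it, since orbits are initial submanifolds (\cite{KMS}, Section 5). Hence $X_s$ agrees at $y_1,\dots,y_k,y$ with an element of $\mathfrak h$. That element does not depend on $y$, so $X_s\in\mathfrak h$. As $\mathfrak h$ is finite dimensional, (\ref{loop}) gives $r_x(u,v)\in\mathfrak h$. Thus $\mathfrak R_x\subset\mathfrak h$.
\end{proof}

\section{Appendix: Infinite dimensional curvature algebra}

Proposition \ref{key} can also be applied when no compact group is given. We obtain the metric $h$ from a finite dimensional invariant space of functions, a device familiar from equivariant embedding theorems (cf.\ G. D. Mostow, \cite{Mos}).

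\begin{proposition}\label{infinite}
Let $(M,\F)$ be positive definite, of dimension $n>2$ and constant curvature $c\ne0$. Then $\mathfrak R_x$ is infinite dimensional at every non-Riemannian point $x$.
\end{proposition}

\begin{proof}
Fix a determinant on $V$, and consider the volume form $\omega_y=\det(y,\cdot,\dots,\cdot)$ on the compact manifold $\I$. The fields $\xi_{u,v}$ are divergence free by (\ref{Dxi}), and they commute with the radial field by homogeneity. So they preserve $\omega$, and hence so does all of $\mathfrak R_x$.

Suppose that $\mathfrak R_x$ is finite dimensional. Then the functions $\omega(Y_1,\dots,Y_{n-1})$ with $Y_i\in\mathfrak R_x$ span a finite dimensional space $U$. Every $Y\in\mathfrak R_x$ maps $U$ to itself, by the Leibniz rule for $\Lie_Y$. It acts skew-symmetrically for the $L^2$ product, because $\int_\I Y(\varphi\psi)\,\omega=0$. Consequently, if $\varphi_1,\dots,\varphi_N$ is an orthonormal basis of $U$, the tensor
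\[
 h=\sum_{i=1}^N d\varphi_i\otimes d\varphi_i
\]
satisfies $\Lie_Yh=0$ for all $Y\in\mathfrak R_x$.

We claim that $h$ is positive definite. Let $z\in\I$ and $0\neq w\in T_z\I$. Complete $e_1=z+w$ to a basis $e_1,\dots,e_n$ of determinant $1$. Write $y=\sum y^ie_i$ and $p_i(y)=g_y(y,e_i)$. Then $\xi_{e_j,e_1}=p_1e_j-p_je_1$, so $U$ contains the function
\[
 \det(y,\;p_1e_2-p_2e_1,\;\dots,\;p_1e_n-p_ne_1)=p_1^{\,n-2}\sum_i p_iy^i=p_1^{\,n-2}
\]
on $\I$. Since $p_1(z)=1$, its derivative at $z$ along $w$ is $(n-2)\,g_z(w,w)\ne0$. Hence some $d\varphi_i(w)$ is non-zero, and $h(w,w)>0$.

By Proposition \ref{key}, $x$ is a Riemannian point, contrary to the hypothesis.
\end{proof}

Together with Corollary \ref{lie}, this gives the following strengthening of Theorem \ref{main}.

\begin{corollary}
If a positive definite Finsler manifold of dimension $n>2$ has non-zero constant curvature and its holonomy group is a Lie transformation group of the indicatrix, compact or not, then the manifold is Riemannian.
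\end{corollary}

\end{document}
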